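# The inviscid limit over a rough slip wall: effective friction and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Navier–Stokes equations with Navier slip on the wall $x_2=\varepsilon^{1+\alpha}\eta(x_1/\varepsilon)$. Gérard-Varet, Lacave, Nguyen and Rousset proved convergence to the Euler flow over a flat wall when $\varepsilon^{N}\lesssim\nu\lesssim\varepsilon^7$. We obtain their estimate for all $\nu$ with $\nu|\log\nu|\lesssim\varepsilon^{5-\alpha}$. For bounded friction and $\alpha\ge1/2$ we prove uniform convergence with no relation between $\nu$ and $\varepsilon$, and we show that $1/2$ is optimal. For $2/9<\alpha<1/2$ we prove convergence in energy when $\nu\ll\varepsilon^{1-2\alpha}$, and we find the exact threshold $\nu\ll\varepsilon^{2-4\alpha}$ for convergence of the slip velocity. We also treat steep walls with no periodic microstructure.

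## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\Pi=\mathbb T\times(0,\infty)$. For $1/\varepsilon\in\mathbb N$ and a smooth $\eta\ge0$ on $\mathbb T$, set
$$\Omega_\varepsilon=\{x_1\in\mathbb T,\ x_2>\varepsilon^{1+\alpha}\eta(x_1/\varepsilon)\},\qquad \Gamma_\varepsilon=\partial\Omega_\varepsilon .$$
For $0<\nu\le1/e$, let $u$ solve
$$\begin{aligned}&\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+f,\quad \operatorname{div}u=0\ \text{ in }\Omega_\varepsilon,\qquad u|_{t=0}=0,\\ &u\cdot n=0,\quad 2D(u)n\cdot\tau=\lambda\,u\cdot\tau\ \text{ on }\Gamma_\varepsilon .\end{aligned}\tag{1.1}$$
Here $n$ is the inward normal, so $\lambda\ge0$ is dissipative. (The sign convention of [5] is the opposite one; both signs are allowed there.)

As in [5], $f\in C^\infty(\mathbb R;H^\infty(\Pi))$ vanishes for $t<0$, and $u^0$ is the Euler flow in $\Pi$ that $f$ drives from rest. Both $u$ and $u^0$ are global and smooth with values in $H^\infty$. We take $\lambda$ smooth and independent of time. No derivative of $\lambda$ enters our estimates, so they extend to continuous $\lambda$ by approximation at fixed $\nu,\varepsilon$.

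Fix $T>0$. We consider convergence in energy, convergence of the slip velocity, and uniform convergence:

- **(E)** $\ \sup_{t\le T}\|u-u^0\|_{L^2(\Omega_\varepsilon)}\to0$;
- **(S)** $\ \|u-u^0\|_{L^2((0,T)\times\Gamma_\varepsilon)}\to0$;
- **(U)** $\ \sup_{t\le T}\|u-u^0\|_{L^\infty(\Omega_\varepsilon)}\to0$.

For $\alpha\ge0$, (U) implies (S).

### Previous results

To my knowledge, the best result on the joint limit with unbounded curvature is that of Gérard-Varet, Lacave, Nguyen and Rousset [5]. They assume $\alpha=1/N_0<1$ with $N_0\in\mathbb N$, $|\lambda|_{C^2}\lesssim\varepsilon^{\alpha-1}$, and $\varepsilon^{N_1}\lesssim\nu\lesssim\varepsilon^7$. They prove, on $[0,T]$,
$$\varepsilon^{-1/2}\|u-u^{\rm app}\|_{L^2}+\|u-u^{\rm app}\|_{L^\infty}+\varepsilon\|\operatorname{curl}(u-u^{\rm app})\|_{L^\infty}\lesssim\varepsilon^\alpha .\tag{1.2}$$
Here $u^{\rm app}$ is a boundary layer expansion, and $u^{\rm app}-u^0$ obeys the same bound. This gives (E) and (U).

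The other relevant results keep one parameter under control.

- For $\alpha\ge1$ the curvature is bounded, and the argument of Clopeau, Mikelić and Robert [2] applies.
- At fixed viscosity, Casado-Díaz, Luna-Laynez and Suárez-Grau [1] found that the amplitude $\varepsilon^{3/2}$ is critical for homogenization of the slip condition.
- On a fixed domain with friction of size $\nu^{-q}$, Paddick [9] proved convergence in energy for positive friction and $q<1$. Demmel [3] recently proved strong convergence of the vorticity in a range that reaches $q<1/4$.

### New results

Implicit constants never depend on $\nu$ or $\varepsilon$. In Theorems A and B, $\eta$ may vary in a bounded subset of $C^\infty(\mathbb T)$. The case $\alpha>1/2$ is therefore contained in the case $\alpha=1/2$.

**Theorem A.** *Let $0\le\alpha\le1/2$ and $|\lambda|\le A\varepsilon^{\alpha-1}$. Put $\mu=(\nu|\log\nu|\,\varepsilon^{5\alpha-5})^{1/4}$. If $\varepsilon$ and $\mu$ are small enough, then on $[0,T]$*
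$$\varepsilon^{-1/2}\|u-u^0\|_{L^2}+\|u-u^0\|_{L^\infty}\lesssim\varepsilon^\alpha+\mu,\qquad \varepsilon\|\operatorname{curl}u\|_{L^\infty}\lesssim\varepsilon^\alpha .$$

Thus, for $\alpha>0$, (1.2) holds whenever $\nu|\log\nu|\lesssim\varepsilon^{5-\alpha}$, and (U) holds whenever $\nu|\log\nu|\ll\varepsilon^{5-5\alpha}$. No lower bound on $\nu$ is needed.

The main theorem reaches much larger viscosities.

**Theorem B.** *Let $0\le\alpha\le1/2$, $1-2\alpha\le\beta\le1-\alpha$ and $\Lambda=\varepsilon^{-\beta}$. Assume*
$$|\lambda|\le A\Lambda,\qquad \lambda\ge-A\nu^{-1/2}.\tag{H}$$

1. *There is $C_0$ such that $\sup_{t\le T}\|u-u^0\|_{L^2}^2\lesssim\nu\Lambda$ whenever $\nu\ge C_0\varepsilon^{1+\alpha}$.*
2. *Suppose $4\beta<2+\alpha$. Then, along any sequence $(\nu,\varepsilon)\to0$,*
$$\nu\Lambda\to0\ \Rightarrow\ {\rm(E)},\qquad \nu\Lambda^2\to0\ \Rightarrow\ {\rm(S)},\qquad \nu\Lambda^3\log^8(2+\Lambda)\to0\ \Rightarrow\ {\rm(U)}.$$

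For bounded $\lambda$ one takes $\Lambda=\varepsilon^{2\alpha-1}$, and part 2 applies when $\alpha>2/9$. For the full class $|\lambda|\lesssim\varepsilon^{\alpha-1}$ it applies when $\alpha>2/5$.

**Theorem C.** *Let $0\le\alpha<1/2$, $\lambda=0$ and $\Lambda=\varepsilon^{2\alpha-1}$. Let $\eta$ be fixed and nonconstant, and suppose $u^0\not\equiv0$ on $[0,T]\times\partial\Pi$. Let $(\nu,\varepsilon)\to0$.*

1. *If $\nu\Lambda\to\infty$, then (S) and (U) fail. If (E) and (S) both hold, then $\nu\Lambda\to0$.*
2. *If $\alpha>1/5$ and $f=(f_1(t,x_2),0)$, then (S) implies $\nu\Lambda^2\to0$.*

Theorems B and C give two sharp statements.

**Corollary.**

1. *If $\alpha\ge1/2$ and $\lambda$ is bounded, then (E) and (U) hold along every sequence $(\nu,\varepsilon)\to0$. This is false for every $\alpha\in[0,1/2)$.*
2. *Let $2/9<\alpha<1/2$, $\lambda=0$, and let $\eta$ be nonconstant. Then (S) holds for every forcing if and only if $\nu=o(\varepsilon^{2-4\alpha})$.*

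The last result needs neither a periodic microstructure nor bounded slopes.

**Theorem D.** *Consider (1.1) above walls $x_2=\eta_j(x_1)$, where $0\le\eta_j\in C^\infty(\mathbb T)$ and $\|\eta_j\|_\infty\to0$. Suppose $|\eta_j''|,|\lambda_j|\le K_j$ with $K_j\ge1$. If $\nu_j\to0$ and $\nu_jK_j^N$ is bounded for some $N>4$, then (E) holds.*

For $\Omega_\varepsilon$ this covers every $\alpha\in(-1,1]$, provided $\nu\to0$ and $\nu\lesssim\varepsilon^{N(1-\alpha)}$ with $N>4$.

Some ranges remain open. For bounded $\lambda$ and $\alpha\le2/9$, we do not prove (E) between roughly $\nu=\varepsilon^{4-4\alpha}$ and $\nu=\varepsilon^{1+\alpha}$. For $\alpha<1/2$ we do not determine the exact threshold for (U).

### Method

After conformal flattening, the relative energy identity has a single dangerous term, the form drag $B$ of Lemma 2. We control it by pointwise bounds on the vorticity.

The main new tool is Proposition 4. The wall vorticity has size $\varepsilon^{\alpha-1}|u|$, but outside a thin layer only $\Lambda\|u\|_\infty$ survives, up to logarithms. This is a nonlinear counterpart of Longuet-Higgins's observation [7] that the vorticity leaving an oscillatory free-surface layer is of second order in the slope.

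Weights that vanish at the wall, used in Sections 3 and 7, appear in [5]. The particular weight of Section 7, combined with a Hölder bound on the normal velocity, appears for a fixed domain in [3].

## 2. Preliminaries

In Sections 2–6 we assume $0\le\alpha\le1/2$ and (H). The slope, height and curvature of the wall have sizes
$$\delta=\varepsilon^\alpha,\qquad h=\delta\varepsilon,\qquad K=\delta/\varepsilon,\qquad\text{and}\qquad 1\le\delta K\le\Lambda\le K .$$
We write $\|\cdot\|$ for the $L^2$ norm and $a^\perp=(-a_2,a_1)$. Points of $\Pi$ are $z=(x,y)=x+iy$. A field is *admissible* if it is divergence free and tangent to the boundary.

### Conformal coordinates

**Lemma 1.** *There is a conformal diffeomorphism $\Phi:\overline\Pi\to\overline{\Omega_\varepsilon}$ such that $\Phi-\mathrm{id}$ is $\varepsilon$-periodic in $x$ and*
$$|\Phi-\mathrm{id}|\lesssim h,\qquad |\Phi'|\approx1,\qquad |\nabla^j(\Phi'-1)|\le C_j\,\delta\varepsilon^{-j}e^{-y/\varepsilon}\quad(j\ge0).$$

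*Proof.* The map $e^{2\pi iz}$ sends $\{y>\delta\eta(x)\}$ to a punctured smooth Jordan domain. The Riemann map of a smooth Jordan domain is a diffeomorphism up to the boundary [10, Ch. 3]. Hence there is a conformal map $\Psi$ of $\{y>\delta\eta\}$ onto $\Pi$ such that $\Psi(z)-z$ is a bounded holomorphic function of $e^{2\pi iz}$. Normalize it so that $\operatorname{Re}(\Psi-z)\to0$ at infinity.

The bounded harmonic function $\operatorname{Im}(z-\Psi)$ has boundary values $\delta\eta$. By the maximum principle and Schauder estimates, it is $O(\delta)$ together with all its derivatives.

Next, $\operatorname{Im}\Psi\ge(y-\|\eta\|_\infty)_+$, and the domains satisfy a uniform interior ball condition. Harnack's inequality and Hopf's lemma give $|\Psi'|\ge c$ on the boundary. The maximum principle for $1/\Psi'$ extends this bound to the interior.

Therefore $(\Psi^{-1})'-1$ and all its derivatives are $O(\delta)$. They are holomorphic in $e^{2\pi iz}$ and vanish at the origin, so Schwarz's lemma gives an extra factor $e^{-2\pi y}$. Integrating from infinity gives $|\Psi^{-1}(z)-z|\lesssim\delta$. Take $\Phi(z)=\varepsilon\Psi^{-1}(z/\varepsilon)$. ∎

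The pull-back $\varphi\mapsto D\Phi^T(\varphi\circ\Phi)$ preserves admissibility and the $L^2$ norm. Let $w$ and $\tilde f$ be the pull-backs of $u$ and $f$. Set
$$J=|\Phi'|^2,\qquad \omega=(\operatorname{curl}u)\circ\Phi,\qquad U=u^0,\qquad \omega^0=\operatorname{curl}U,\qquad v=w-U .$$
By Lemma 1,
$$\|u-u^0\|_{L^2(\Omega_\varepsilon)}\lesssim\|v\|+\delta\varepsilon^{1/2},\qquad \big|D\Phi^T\big((u-u^0)\circ\Phi\big)-v\big|\lesssim\delta .\tag{2.1}$$

The Navier condition is equivalent to $\operatorname{curl}u=(2\kappa-\lambda)u\cdot\tau$, where $\kappa$ is the curvature [2]. So (1.1) becomes
$$\partial_tw+\omega w^\perp+\nabla P=\nu\nabla^\perp\omega+\tilde f,\qquad \operatorname{curl}w=J\omega,\tag{2.2}$$
$$\mathcal L\omega:=J\partial_t\omega+w\cdot\nabla\omega-\nu\Delta\omega=J(\operatorname{curl}f)\circ\Phi,\qquad \omega|_{y=0}=(k-\tilde\lambda)w_1 .\tag{2.3}$$
Here $\tilde\lambda=(\lambda\circ\Phi)/|\Phi'|$ and $k=2J^{-1}\partial_x\arg\Phi'|_{y=0}$. The right side of the equation in (2.3) is $O(1)$.

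Since $\partial_x\arg\Phi'$ has mean zero and $J^{-1}-1=O(\delta)$, Lemma 1 gives
$$k=\bar k+K\sum_{n\ne0}c_ne^{i\xi_nx},\qquad \xi_n=2\pi n/\varepsilon,\qquad |\bar k|\lesssim\delta K\le\Lambda,\qquad |c_n|\le C_j|n|^{-j}.\tag{2.4}$$

With $\Xi=\Phi-\mathrm{id}$ we have $\tilde f=f\circ\Phi+\nabla(\Xi\cdot f\circ\Phi)-\sum_i\Xi_i\nabla(f_i\circ\Phi)$. Hence
$$\tilde f-f=F+\text{a gradient},\qquad \|F\|\lesssim h.\tag{2.5}$$

### Relative energy

For admissible fields define
$$\mathcal D(\varphi,\varphi')=\int_\Pi J^{-1}\operatorname{curl}\varphi\,\operatorname{curl}\varphi'+\int_{y=0}(\tilde\lambda-k)\varphi_1\varphi_1',\qquad \mathcal D(\varphi)=\mathcal D(\varphi,\varphi).$$
Integration by parts gives $\int\nabla^\perp\omega\cdot\varphi=-\mathcal D(w,\varphi)$. In the original variables, $\mathcal D$ is the usual form $2\int D(\varphi):D(\varphi')+\int_{\Gamma_\varepsilon}\lambda\,\varphi\cdot\varphi'$.

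Let $\mathcal D_+\ge0$ be the same form with $\lambda$ replaced by its positive part. Korn's inequality $\|\nabla\varphi\|^2\le C(\|D(\varphi)\|^2+\|\varphi\|^2)$ holds above a Lipschitz graph, with $C$ depending only on the Lipschitz constant [8]. Also $\|\nabla\varphi\|=\|\operatorname{curl}\varphi\|$ for admissible fields on $\Pi$. Consequently
$$\|\nabla\varphi\|^2\lesssim\mathcal D_+(\varphi)+\|\varphi\|^2 .\tag{2.6}$$

**Lemma 2.** *Let*
$$\mathcal E(t)=\sup_{s\le t}\|v(s)\|^2+\nu\int_0^t\|\nabla v\|^2,\qquad B=\int_\Pi(J-1)\,\omega\,U^\perp\cdot v .$$
*Then, for $t\le T$, we have $\|w(t)\|\lesssim1$ and*
$$\mathcal E(t)\lesssim\nu\Lambda+h^2+\int_0^t|B| .$$

*Proof.* Subtract the Euler equation from (2.2) and test with $v$. We have
$$(\omega w^\perp-\omega^0U^\perp)\cdot v=(\omega-\omega^0)U^\perp\cdot v,\qquad \omega-\omega^0=\operatorname{curl}v+(1-J)\omega,$$
and $\int\operatorname{curl}v\;U^\perp\cdot v=\int(v\cdot\nabla U)\cdot v$. Therefore
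$$\tfrac12\tfrac d{dt}\|v\|^2+\nu\mathcal D(w,v)=-\int(v\cdot\nabla U)\cdot v+B+\int F\cdot v .$$

By Cauchy–Schwarz, $\mathcal D_+(w,v)\ge\frac12\mathcal D_+(v)-\frac12\mathcal D_+(U)$. Moreover $\mathcal D_+(U)\lesssim\Lambda$, because by (2.4) $k-\bar k$ is the derivative of a periodic function of size $\delta$.

By (H) and the trace inequality $\int_{y=0}|v|^2\le2\|v\|\|\nabla v\|$, the negative part of $\lambda$ contributes at most $C\nu^{1/2}\|v\|\|\nabla v\|+C\nu\Lambda$. Now (2.5), (2.6) and Gronwall's lemma give the bound on $\mathcal E$. Testing (2.2) with $w$ gives $\|w\|\lesssim1$ in the same way. ∎

**Proof of Theorem B.1.** We have $|U_2|\lesssim y$ and $y|J-1|\lesssim h$. Hardy's inequality gives
$$|B|\lesssim h\|\omega\|\big(\|v_2/y\|+\|v_1\|\big)\lesssim h\big(1+\|v\|^2+\|\nabla v\|^2\big).$$
So $\int_0^T|B|\lesssim h+(h/\nu)\mathcal E(T)$. If $C_0$ is large enough, Lemma 2 yields
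$$\mathcal E(T)\lesssim\nu\Lambda\qquad\text{for }\nu\ge C_0h.\tag{2.7}$$
Since $\delta^2\varepsilon\le h$, the claim follows from (2.1). ∎

### Velocity bounds from vorticity bounds

Extend an admissible field $\varphi$ to $\mathbb R^2$, periodically in $x$, with $\varphi_1$ even and $\varphi_2$ odd in $y$. For $\zeta\ge0$ on $\Pi$, extended evenly, put
$$I(\zeta)=\sup_z\int_{|z-z'|<1/2}\frac{\zeta(z')}{|z-z'|}\,dz' .$$
Splitting the integral at a suitable radius gives $I(\zeta)\lesssim\|\zeta\|_{L^1}^{1/2}\|\zeta\|_\infty^{1/2}$.

**Lemma 3.** *Let $\varphi$ be admissible and $|\operatorname{curl}\varphi|\le a+\zeta$, with $a$ constant. Then*
$$\|\varphi\|_\infty\lesssim\|\varphi\|+(a\|\varphi\|)^{1/2}+I(\zeta),\tag{2.8}$$
$$|\varphi(z)-\varphi(z')|\lesssim(\|\varphi\|_\infty+a)\,s\log(2+1/s)+I(\zeta)\qquad\text{if }|z-z'|\le s.\tag{2.9}$$
*If $\zeta=b\min(1,\ell^2/y^2)$, then $I(\zeta)\lesssim b\ell\log(2+1/\ell)$. If in addition $s=2\ell$, then $I(\zeta)$ may be replaced by $b\ell$ in (2.9).*

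*Proof.* Let $0<r\le1/2$. Since $\Delta\varphi=\nabla^\perp\operatorname{curl}\varphi$,
$$\varphi(z)=\frac1{\pi r^2}\int_{B(z,r)}\varphi+(\mathcal K_r*\operatorname{curl}\varphi)(z),\qquad \mathcal K_r(z)=\frac{z^\perp}{2\pi|z|^2}\Big(1-\frac{|z|^2}{r^2}\Big)_+ .$$
Thus $|\varphi|\lesssim\|\varphi\|/r+ar+I(\zeta)$. Optimizing in $r$ gives (2.8).

For (2.9) take $r=1/2$. The average is Lipschitz with constant $C\|\varphi\|_\infty$. In the convolution, use $|\mathcal K_r(z)|\lesssim|z|^{-1}$ within distance $2s$ of the singularity and $|\nabla\mathcal K_r(z)|\lesssim|z|^{-2}$ beyond.

For the special $\zeta$, note that $\int\zeta\,dy\lesssim b\ell$. The bound on $I(\zeta)$ follows by integrating first in $x$. When $s=2\ell$, the near region contributes $O(b\ell)$ to the difference. In the far region, $s|z-\cdot|^{-2}$ has integral $O(1)$ on each horizontal line, so this region also contributes $O(b\ell)$. ∎

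## 3. Proof of Theorem A

Take $\Lambda=K$. Then (H) holds, because $\nu K^2\le\mu^4\le1$. Put
$$m=(\nu K|\log\nu|)^{1/2},\qquad \ell=\nu/m .$$
Then $\mu^2=K^2m$ and $\nu\le\ell\le m\le1$. Work on the largest interval $[0,t_*]\subset[0,T]$ on which $\|v\|_\infty\le1$.

Let $\theta$ be the bounded solution of $\mathcal L\theta=0$ with $\theta|_{y=0}=1$ and $\theta|_{t=0}=e^{-y/\ell}$. Then $0\le\theta\le1$, and $\theta$ decays exponentially in $y$ because the drift is bounded. The comparison principle for (2.3), followed by (2.9), gives
$$|\omega|\lesssim1+K\theta,\qquad |w_2|\lesssim Ky\log(2+1/y).$$

With $\phi=1-e^{-y/\ell}$, which is concave,
$$\frac d{dt}\int J\theta\phi=\int\theta\,(w_2\phi'+\nu\phi'')+\nu\phi'(0)\le CK\ell|\log\nu|+\nu/\ell\lesssim m .$$
Also $\int\theta(1-\phi)\le\ell$ and $\int\theta|_{t=0}=\ell$. Hence $\|\theta\|_{L^1}\lesssim m$, and so $I(K\theta)\lesssim\mu$.

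It follows that
$$|B|\lesssim\delta\varepsilon^{1/2}\|v\|+\delta Km,\qquad\text{where }\ \nu K\le m\le\delta Km=\varepsilon\mu^2 .$$
Lemma 2 gives $\|v\|\lesssim\varepsilon^{1/2}(\delta+\mu)$. Since $|\operatorname{curl}v|\lesssim1+K\theta$ and $\varepsilon^{1/2}\le\delta$, (2.8) gives
$$\|v\|_\infty\lesssim\varepsilon^{1/4}\delta^{1/2}+\mu .$$
For small $\varepsilon$ and $\mu$ this implies $\|v\|_\infty\le1/2$, so $t_*=T$ by continuity. Finally $\varepsilon^{1/4}\delta^{1/2}\le\delta$, and (2.1) completes the proof. ∎

## 4. A maximum principle that uses the oscillation of the curvature

In this section $\alpha>0$, $\nu\ge\varepsilon^{10}$, and $\varepsilon$ is small. Set
$$L=|\log\varepsilon|,\qquad \vartheta=\log(1+\delta/\nu),\qquad \Lambda_*=\Lambda(1+L^3\vartheta),\qquad M=1+\sup_{t\le T}\|w\|_\infty .$$
Then $\delta L\le1$, $L\le K$ and $\Lambda_*\lesssim\Lambda L^4$.

The ordinary maximum principle gives $|\omega|\lesssim W:=KM$. By (2.8) and Lemma 2, $M\lesssim1+(KM)^{1/2}$. Hence
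$$M\lesssim K.\tag{4.1}$$

**Proposition 4.** *Let $\ell=\min\big(\varepsilon,\sqrt{\varepsilon\nu/M}\big)$. On $[0,T]\times\Pi$,*
$$|\omega|\lesssim KM\min(1,\ell^2/y^2)+\Lambda_*M .$$

*Proof.* We subtract from $\omega$ a damped Oseen layer, driven by a local average of the true slip velocity.

**Step 1: scales.** Put $\gamma=WL^3$. For $|V|\le M$ define
$$q=q(V)=\Big(\frac1{\varepsilon^2}+\frac\gamma\nu+\frac{|V|}{\varepsilon\nu}\Big)^{1/2},\qquad d=\frac1{q(0)},\qquad d_*=\frac1{q(M)},$$
$$g(y)=\min\Big(M,\frac{\varepsilon\nu}{y^2}\Big)e^{-y/(8d)} .$$
Then $\log(1/d_*)\lesssim L$ by (4.1), and
$$d^2/\nu\le\min(\varepsilon^2/\nu,\,1/\gamma).\tag{4.2}$$
We also have
$$|V|e^{-qy/4}\lesssim g(y)\lesssim M\min(1,\ell^2/y^2),\qquad \int_0^\infty(y+d_*)\,g\,dy\lesssim\varepsilon\nu\vartheta .\tag{4.3}$$
The pointwise bounds follow from $|V|\le\varepsilon\nu q^2$ and $1/q\le d\le\varepsilon$. For the integral, splitting at $y=\sqrt{\varepsilon\nu/M}$ gives $\int yg\lesssim\varepsilon\nu\log\big(1+Md^2/(\varepsilon\nu)\big)$, and $Md^2\lesssim\delta\varepsilon$ by (4.1). Since $g\approx M$ on $[0,d_*]$, we have $\int d_*g\lesssim\int yg$.

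**Step 2: the layer.** In the notation of (2.4), let
$$Z(V,x,y)=KV\sum_{n\ne0}c_ne^{i\xi_nx-q_ny},\qquad q_n^2=\xi_n^2+\frac{\gamma+i\xi_nV}\nu,\qquad \operatorname{Re}q_n>0 .$$
This function is real. For fixed $V$ it satisfies
$$\gamma Z+VZ_x-\nu\Delta Z=0,\qquad Z|_{y=0}=(k-\bar k)V.\tag{4.4}$$

We have $|q_n|^2\ge q^2/\sqrt2$ and $|\arg q_n|\le\pi/4$. So $\operatorname{Re}q_n\ge2^{-3/4}q$, while $|q_n|\lesssim|n|q$. From $\partial_Vq_n=i\xi_n/(2\nu q_n)$ we obtain
$$|\partial_V^je^{-q_ny}|\lesssim|n|^j(\varepsilon\nu q^2)^{-j}e^{-qy/2}\qquad(j=0,1,2).$$
Since $\varepsilon\nu q^2\ge\max(|V|,\nu/\varepsilon)$, summing over $n$ gives
$$\begin{aligned}|Z|+\varepsilon|Z_x|+q^{-1}|Z_y|&\lesssim K|V|e^{-qy/2},\\ |Z_V|+\varepsilon|Z_{xV}|+(\nu/\varepsilon)|Z_{VV}|&\lesssim Ke^{-qy/2}.\end{aligned}\tag{4.5}$$

**Step 3: the averaged slip velocity.** Let $\rho_\varepsilon\ge0$ be a radial mollifier supported in the disc of radius $\varepsilon$. Using the reflected field, define
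$$V(t,x)=(\rho_\varepsilon*w_1)(t,x,0),\qquad \omega_1=Z(V(t,x),x,y),\qquad \omega_2=\omega-\omega_1,$$
and let $R=\sup_{[0,T]\times\Pi}|\omega_2|$. Then $|\omega_1|\lesssim Kg$, and so $R\lesssim W$. By (4.3), it suffices to prove $R\lesssim\Lambda_*M$.

We have $|\operatorname{curl}w|\lesssim R+W\min(1,\varepsilon^2/y^2)$. By the last statement of Lemma 3, the oscillation of $w$ on a disc of radius $\varepsilon$ is $O(\varepsilon(W+RL))$. Therefore
$$\big|w_1|_{y=0}-V\big|+\varepsilon|V_x|+\varepsilon^2|V_{xx}|\lesssim\varepsilon(W+RL)\lesssim\varepsilon WL .\tag{4.6}$$
Applying (2.9) with $a=CW$ and $\zeta=0$ gives
$$|w_1-V|\lesssim WL(y+\varepsilon),\qquad |w_2|\lesssim WL(y+d_*).\tag{4.7}$$

**Step 4: the time derivative of $V$.** The function $\mathcal G=\frac1{4\pi}\log(\cosh2\pi y-\cos2\pi x)$ is a fundamental solution of $\Delta$ on $\mathbb T\times\mathbb R$. Set
$$\varphi=\rho_\varepsilon e_1-\nabla(\rho_\varepsilon*\partial_x\mathcal G).$$
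This field is admissible, and $\operatorname{curl}\varphi=-\partial_y\rho_\varepsilon$. For $|x|\le1/2$ it satisfies $|\nabla^j\varphi|\lesssim(\varepsilon+|z|)^{-2-j}e^{-y}$. Hence
$$\|\varphi\|_{L^1}\lesssim L,\qquad \|\operatorname{curl}\varphi\|_{L^1}+\int_{\mathbb T}|\varphi_1|\,dx\lesssim\frac1\varepsilon,\qquad \int_{\mathbb T}|\varphi_2|\,dx\lesssim\frac y{\varepsilon^2}.$$

Since $w$ is orthogonal to gradients, $V(t,x_0)=2\int_\Pi w\cdot\varphi(x-x_0,y)$. Test (2.2) with this translate of $\varphi$. The pressure drops out. The viscous term is $O(\nu W/\varepsilon)$ after integration by parts. The force contributes $O(L)$, and $\omega_2w^\perp$ contributes $O(RML)$.

By (4.7), (4.3) and $\varepsilon WL\le M$, the term $\omega_1w^\perp$ contributes at most
$$CK\int_0^\infty g\,\Big(\frac{WL(y+d_*)}\varepsilon+\frac{My}{\varepsilon^2}\Big)dy\lesssim\frac{\nu W\vartheta}\varepsilon .$$
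Thus
$$|V_t|\lesssim(1+\vartheta)\nu W/\varepsilon+L+RML.\tag{4.8}$$

**Step 5: the residual.** By (4.4) and the chain rule,
$$\begin{aligned}\mathcal L\omega_1={}&-\gamma Z+(w_1-V)Z_x+w_2Z_y+VV_xZ_V\\&+\big(JV_t+(w_1-V)V_x-\nu V_{xx}\big)Z_V-2\nu V_xZ_{xV}-\nu V_x^2Z_{VV}.\end{aligned}$$
Use (4.5)–(4.8), together with $WL\le\gamma$ and $1/\varepsilon\le q\le1/d_*$. The first line is at most $C\gamma K|V|(1+qy)e^{-qy/2}\lesssim\gamma Kg$ in absolute value. The second is at most $CK(Q_1+Q_2)e^{-y/(8d)}$, where
$$Q_1=\frac\nu\varepsilon\big((1+\vartheta)W+RL\big),\qquad Q_2=L+RML+\varepsilon W^2L^2 .$$
So $|\mathcal L\omega_1|\le S(y):=CK\big(\gamma g+(Q_1+Q_2)e^{-y/(8d)}\big)$.

By (4.2), (4.3), $K\varepsilon=\delta$ and $\delta W\le\Lambda M$,
$$\begin{aligned}\frac1\nu\int_0^\infty yS\,dy&\lesssim K\gamma\varepsilon\vartheta+\frac{K\varepsilon^2Q_1}\nu+\frac{KQ_2}\gamma\\ &\lesssim\delta WL^3\vartheta+\delta\big((1+\vartheta)W+RL\big)+\Big(1+\frac R{L^2}+\frac{\delta W}L\Big)\\ &\lesssim\Lambda_*M+(\delta L+L^{-2})R.\end{aligned}\tag{4.9}$$

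**Step 6: a barrier.** By (4.1), $S\le\varepsilon^{-C}e^{-y/(8d)}$. Hence $(S-1)_+$ is supported in $[0,Y]$, with $Y=CdL$. Let $b$ be the supremum of $|w_2|$ over $t\le T$ and $y\le Y$. By (4.7) and (4.2),
$$bY/\nu\lesssim WL^3d^2/\nu\le1.$$
This is the purpose of the damping $\gamma$.

Define $\phi\in C^2([0,\infty))$ by
$$\phi(0)=0,\qquad \phi'(y)=\frac1\nu\int_y^\infty(S(s)-1)_+\,e^{b(s-y)/\nu}\,ds .$$
Then $\phi'\ge0$, and $\phi'=0$ for $y\ge Y$. Hence
$$\mathcal L\phi=(S-1)_++(b+w_2)\phi'\ge S-1,\qquad 0\le\phi\lesssim\frac1\nu\int_0^\infty yS\,dy .$$

Now $|\mathcal L\omega_2|\le S+C$, and $\omega_2=0$ at $t=0$. On the wall, (2.4) and (4.6) give
$$|\omega_2|=\big|(k-\bar k)(w_1-V)+(\bar k-\tilde\lambda)w_1\big|\lesssim\Lambda M+\delta LR .$$
The comparison principle yields $|\omega_2|\le\sup_{y=0}|\omega_2|+Ct+\phi$. With (4.9),
$$R\lesssim\Lambda_*M+(\delta L+L^{-2})R .$$
For small $\varepsilon$ the last term is absorbed. ∎

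## 5. Proof of Theorem B.2

The hypotheses imply $\alpha>2/9$. If $\nu<\varepsilon^{10}$, Theorem A gives (E), (S) and (U). So assume $\nu\ge\varepsilon^{10}$ and keep the notation of Section 4. Write $\mathcal E=\mathcal E(T)$ and
$$\sigma=\delta\varepsilon^2\Lambda_*^4L^2\lesssim\varepsilon^{2+\alpha-4\beta}L^{18}\longrightarrow0 .$$

**The velocity bound.** The bound of Proposition 4 also holds for $\operatorname{curl}w$ and $\operatorname{curl}v$. By Lemma 3, its layer part has $I\lesssim KM\ell L\le\delta LM$. So (2.8) gives
$$\|v\|_\infty\lesssim\mathcal E^{1/2}+(\Lambda_*M\mathcal E^{1/2})^{1/2}+\delta LM,\qquad\text{and hence}\qquad M\lesssim1+\Lambda_*\mathcal E^{1/2}.\tag{5.1}$$

**The energy bound.** We claim that
$$\mathcal E\lesssim\nu\Lambda+\sigma\Lambda_*^{-2}.\tag{5.2}$$
For $\nu\ge C_0h$ this follows from (2.7). Suppose $\nu<C_0h$, and put $H=KM\ell+\varepsilon\Lambda_*M$. By (2.9) with $s=y+\varepsilon$,
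$$|U^\perp\cdot v|=|U^\perp\cdot w|\lesssim|w_2|+My\lesssim LH(1+y/\varepsilon).$$
Proposition 4 gives $\int_\Pi(1+y/\varepsilon)e^{-y/\varepsilon}|\omega|\lesssim H$. Also $(KM\ell)^2\le K^2\varepsilon\nu M\le\nu\Lambda M$. With (5.1), we obtain
$$|B|\lesssim\delta LH^2\lesssim\delta L\big(\nu\Lambda M+\varepsilon^2\Lambda_*^2M^2\big)\lesssim\nu\Lambda+\delta L\nu\Lambda\Lambda_*\mathcal E^{1/2}+\sigma\Lambda_*^{-2}+\sigma\mathcal E .$$

The second term on the right is at most $\nu\Lambda+\delta^2\nu L^2\Lambda_*^3\mathcal E$. Since $\delta^2\nu\lesssim\delta^3\varepsilon\le\delta\varepsilon^2\Lambda$, it is $O(\nu\Lambda+\sigma\mathcal E)$. Finally $h^2\le\sigma\Lambda_*^{-2}$. Insert these bounds in Lemma 2 and absorb $\sigma\mathcal E$. This proves (5.2).

**Conclusion.** By (2.1), it suffices to prove each convergence for $v$.

*Energy.* If $\nu\Lambda\to0$, then (5.2) gives (E).

*Uniform convergence.* By (5.1) and (5.2),
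$$\nu\Lambda\Lambda_*^2\to0\ \Longrightarrow\ \Lambda_*^2\mathcal E\to0\ \Longrightarrow\ M\lesssim1\ \text{ and }\ \sup_{t\le T}\|v\|_\infty\to0.\tag{5.3}$$
If $\beta>0$, then $\nu\Lambda\Lambda_*^2\lesssim\nu\Lambda^3\log^8(2+\Lambda)$. If $\beta=0$, the inequality $\vartheta^2\le\delta/\nu$ gives $\nu\Lambda\Lambda_*^2\lesssim\nu+\delta L^6\to0$. This proves the statement on (U).

*Slip velocity.* Let $\nu\Lambda^2\to0$. Along the terms of the sequence with $\nu\Lambda\Lambda_*^2\le\sigma$, (5.3) gives (U), and so (S). Along the remaining terms, (5.2) gives $\mathcal E\lesssim\nu\Lambda$, and
$$\int_0^T\!\!\int_{y=0}|v|^2\le2\int_0^T\|v\|\|\nabla v\|\lesssim\nu^{-1/2}\mathcal E\lesssim\nu^{1/2}\Lambda\to0 .\qquad∎$$

## 6. Proof of Theorem C

**Part 1.** We first prove a rugosity inequality of the kind familiar from homogenization (compare [1]):
$$\Lambda\int_{\Gamma_\varepsilon}|u|^2\lesssim\|\nabla u\|^2_{L^2(\Omega_\varepsilon)}\lesssim\mathcal D(w)+1.\tag{6.1}$$
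Let $\Gamma'$ be one period of the wall. Let $Q$ be the region of vertical thickness $\varepsilon$ above it, and $c$ the mean of $u$ over $Q$. The trace and Poincaré inequalities give $\int_{\Gamma'}|u-c|^2\lesssim\varepsilon\int_Q|\nabla u|^2$.

Since $\eta'$ has mean zero and is not identically zero, and $u\cdot n=0$,
$$\varepsilon\delta^2|c|^2\lesssim\varepsilon\int_0^1(c_2-\delta\eta'c_1)^2\lesssim\int_{\Gamma'}|c\cdot n|^2\le\int_{\Gamma'}|u-c|^2 .$$
Hence $\delta^2\int_{\Gamma'}|u|^2\lesssim\varepsilon\int_Q|\nabla u|^2$. Summing over periods and applying Korn's inequality gives (6.1).

The energy identity reads
$$\nu\int_0^T\mathcal D(w)=\int_0^T\!\!\int_{\Omega_\varepsilon} f\cdot u-\tfrac12\|u(T)\|^2 .$$
The right side is bounded. Under (E) it tends to zero, by the energy identity for $u^0$. So $\nu\Lambda\int_0^T\!\int_{\Gamma_\varepsilon}|u|^2$ is always bounded, and tends to zero under (E). Under (S), $\int_0^T\!\int_{\Gamma_\varepsilon}|u|^2$ is eventually bounded below by a positive constant. Both assertions follow.

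**Part 2.** Suppose that (S) holds and $\nu\Lambda^2\ge c>0$ along a subsequence. Since $\alpha>1/5$,
$$\nu^{1/2}\lesssim\nu\Lambda,\qquad h=o(\nu),\qquad \varepsilon^2=o(\nu^{3/2}).\tag{6.2}$$
By (2.7), $\int_0^T\|\nabla w\|^2\lesssim\Lambda$. Here $U=(U_1(t,y),0)$ and $\partial_tU=f$. By uniqueness, $w$ is $\varepsilon$-periodic in $x$.

Fix a smooth nonincreasing $\rho(t)$ that is positive for $t<T$ and zero for $t\ge T$. Let $\chi(t,y)$ be the decaying solution of
$$\chi_t+\nu\chi_{yy}=0,\qquad \chi|_{t=T}=0,\qquad \chi(t,0)=\rho(t)U_1(t,0).$$
It is a fixed smooth function of $(t,y/\sqrt\nu)$, rapidly decaying in the second variable. Put $\psi=\chi-\rho U_1$. Then
$$\psi|_{y=0}=0,\qquad |\psi|+\int_0^\infty|\chi_y|\,dy\lesssim1,\qquad |\chi_y|+|\psi_y|\lesssim\nu^{-1/2}.$$

Test the equation $\partial_tv+\omega w^\perp+\nabla P'=\nu\nabla^\perp\omega+F$ with
$$\varphi=\rho v+\chi e_1=\rho w+\psi e_1 .$$
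Below, double integrals are over time and space. Since $\rho'\le0$,
$$\iint\partial_tv\cdot\varphi\ge\nu\iint v_1\chi_{yy}=\nu\iint\chi_y\operatorname{curl}v-\nu\iint_{y=0}v_1\chi_y .$$
Also $\mathcal D(w,\varphi)=\rho\mathcal D(w)-\int\omega\psi_y$ and $\omega w^\perp\cdot\varphi=-\omega w_2\psi$. Therefore
$$\begin{aligned}\nu\int_0^T\rho\,\mathcal D(w)\le{}&\nu\iint_{y=0}v_1\chi_y+\nu\iint\big(\omega^0+(1-J)\omega\big)\chi_y+\nu\iint\rho\,\omega\,\omega^0\\&+\iint F\cdot\varphi+\iint\omega w_2\psi .\end{aligned}$$

By (S) and (2.1), the first term on the right is $o(\nu^{1/2})$. The second is $O(\nu+\nu^{1/2}\delta\varepsilon^{1/2}\Lambda^{1/2})=O(\nu+\nu^{1/2}\delta^2)$. The third is $O(\nu\Lambda^{1/2})$ and the fourth is $O(h)$.

For the fifth, integration by parts gives
$$\int\omega w_2\psi=\int w_1w_2\psi_y+\int(1-J)\omega w_2\psi .$$
The $x$-mean of $w_2$ is zero, so we may subtract from $w_1$ its $x$-mean. Apply Wirtinger's inequality with period $\varepsilon$ to the first integral and Hardy's inequality to the second. The fifth term is then $O\big((\varepsilon^2\nu^{-1/2}+h)\Lambda\big)$.

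By (6.2) and $\Lambda\to\infty$, all five terms are $o(\nu\Lambda)$. But (6.1) and (S) bound the left side below by $c'\nu\Lambda$ with $c'>0$. This is a contradiction. ∎

## 7. Proof of Theorem D

We drop the index $j$ and work in the physical domain $\Omega$, with wall $\Gamma\subset\{0\le x_2\le1\}$. Now $\omega=\operatorname{curl}u$ and $d=\operatorname{dist}(\cdot,\Gamma)$. Write $u=\nabla^\perp\psi$ with $\psi|_\Gamma=0$. Fix $a\in(0,1)$ such that $s:=a/(1+a)>2/N$; this is possible since $N>4$.

At each of its points, $\Gamma$ lies between two tangent parabolas of curvature at most $K$. It therefore has tangent discs of radius $1/K$ on both sides. Hence $\Gamma$ is uniformly $C^{1,1}$ after dilation by $K$, and $|\nabla^2d|\le2K$ where $d\le1/(2K)$. Interpolating between $\eta_j$ and $\eta_j''$ bounds the slope, so $|\Gamma|\lesssim K^{1/2}$.

**Step 1: energy.** Multiply the identity $u\cdot\nabla u=\omega u^\perp+\nabla|u|^2/2$ by $\nabla d$, cut off at distance $1/(2K)$, and integrate by parts. This gives
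$$\int_\Gamma|u|^2\le2\|u\|\|\omega\|+CK\|u\|^2 .$$
Insert this in the energy identity
$$\tfrac12\tfrac d{dt}\|u\|^2+\nu\|\omega\|^2=\nu\int_\Gamma(2\kappa-\lambda)|u|^2+\int f\cdot u .$$
We obtain
$$\tfrac12\tfrac d{dt}\|u\|^2\le C\nu K^2\|u\|^2+\int f\cdot u,\qquad\text{where }\nu K^2\to0.\tag{7.1}$$
In particular $\|u\|\lesssim1$.

**Step 2: pointwise bounds.** Apply the local $W^{2,q}$ estimates for $\Delta\psi=\omega$, in the interior and up to a $C^{1,1}$ boundary [6, Theorems 9.11 and 9.13], on balls of radius $r\le c/K$. With the Poincaré and Morrey inequalities they give
$$\|u\|_\infty+r^a[u]_{C^a}\lesssim r^{-1}\|u\|+r\|\omega\|_\infty .$$
The maximum principle gives $\sup|\omega|\le C+3K\sup|u|$. Taking $Kr$ to be a small constant, and using $u\cdot n=0$, we get
$$|u|\lesssim K,\qquad |\omega|\lesssim K^2,\qquad |u\cdot\nabla d|\lesssim K(Kd)^a\quad\text{for }d\le1/(2K).\tag{7.2}$$

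Let $\Theta$ solve $\partial_t\Theta+u\cdot\nabla\Theta=\nu\Delta\Theta$ with zero initial data and $\Theta|_\Gamma=|\omega|$. Then $0\le\Theta\lesssim K^2$ and $|\omega|\le C+\Theta$.

**Step 3: an $L^1$ trace bound.** Let $H$ be the bounded harmonic extension of a smooth function on $\Gamma$ with values in $[-1,1]$. Let $\chi(x_2)$ be a cutoff equal to $1$ for $x_2\le2$ and to $0$ for $x_2\ge3$. By interior estimates, $\Delta(\chi H)$ is bounded by an absolute constant. Green's formula gives
$$\Big|\int_\Gamma H\,\partial_n\psi\Big|\le\int|\chi H\omega|+\int|\psi\,\Delta(\chi H)|\lesssim1+\|\Theta\|_{L^1}.$$
Taking the supremum over $H$, we find
$$\int_\Gamma|u|\lesssim1+\|\Theta\|_{L^1}.\tag{7.3}$$

**Step 4: the vorticity produced at the wall is small.** Let $\ell=K^{-1}(c\nu)^{1/(1+a)}$ and $\phi=1-(1-d/\ell)_+^2$. By (7.2), if $c$ is small then on $\{d<\ell\}$
$$u\cdot\nabla\phi+\nu\Delta\phi\le\frac2{\ell^2}\big(C(K\ell)^{1+a}+2\nu K\ell-\nu\big)\le0 .$$
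Elsewhere $\phi=1$. Hence, by (7.3),
$$\frac d{dt}\int\Theta\phi\le\frac{2\nu}\ell\int_\Gamma|\omega|\lesssim K^2\nu^s\big(1+\|\Theta\|_{L^1}\big).$$
Also $\int\Theta(1-\phi)\lesssim K^2\ell|\Gamma|\lesssim K^2\nu^s$. Gronwall's lemma gives
$$\|\Theta\|_{L^1}\lesssim K^2\nu^s\lesssim\nu^{s-2/N}.$$
Since $\|\Theta\|_\infty\lesssim\nu^{-2/N}$, interpolation shows that $\Theta\to0$ in $L^\infty(0,T;L^q)$ for some $q>1$.

**Step 5: the limit.** We conclude by compactness, in the spirit of [4]. Extend $u$ by zero to $\Pi$; it remains admissible in the weak sense.

For divergence-free $\varphi\in C_c^\infty(\Pi)$, the derivative $\frac d{dt}\int u\cdot\varphi$ is bounded for large $j$. Such fields are dense among admissible $L^2$ fields. So a subsequence converges to some $\bar u$ weakly in $L^2$, uniformly in $t$. By Step 4, $u$ is eventually bounded in $W^{1,q}$ on each compact subset of $\Pi$. The convergence is therefore strong in $L^2_{\rm loc}$.

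Thus $\bar u$ is a weak Euler solution in $\Pi$ with zero initial data and bounded vorticity. By reflection it is bounded, and locally $H^1$ up to the boundary. Moreover $\partial_t\bar u$ is the Leray projection of $f-(\operatorname{curl}\bar u)\bar u^\perp$, which lies in $L^\infty(0,T;L^2)$.

The identity in the proof of Lemma 2 therefore applies to $v=\bar u-u^0$, with $J=1$, $F=0$ and $\nu=0$. It gives $\bar u=u^0$. Hence the whole sequence converges weakly to $u^0$, uniformly in $t$.

Finally, by (7.1) and uniformly in $t$,
$$\|u(t)\|^2\le2\int_0^t\!\!\int f\cdot u+o(1)=\|u^0(t)\|^2+o(1).$$
Together with the weak convergence, this proves (E). ∎
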